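\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[The mean square error for systems of quadratic forms]{The mean square error for representations by systems of quadratic forms}
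\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error in the Hardy--Littlewood formula for representations of a tuple of integers by a nonsingular system of $R$ quadratic forms in $k$ variables. Pierce, Schindler and Wood saved a small power in mean square when $R=3$, $k\ge10$ and the determinant curve is smooth. We treat all $R\ge2$ and $k>2R$, and find the true exponent of the mean square when $k=2R+1$ or $2R+2$. For three forms in seven variables with smooth determinant curve, we evaluate the mean square asymptotically. The main tool is a moment estimate on the minor arcs, proved by dilating them.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q=(Q_1,\dots,Q_R)$ be a system of $R\ge2$ quadratic forms in $\Z[x_1,\dots,x_k]$. We assume throughout that $Q$ is \emph{nonsingular}: the gradients $\nabla Q_i$ are linearly independent at every non-zero complex solution of $Q(x)=0$. Fix a smooth, compactly supported weight $w\ge0$ on $\R^k$, not identically zero, and put
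\[
\Rc_B(n)=\sum_{x\in\Z^k,\ Q(x)=n}w(x/B)\qquad(n\in\Z^R).
\]
The circle method predicts that
\begin{equation}\label{HL}
E_B(n)=\Rc_B(n)-J_w(B^{-2}n)\,\Sf(n)\,B^{k-2R}
\end{equation}
is $o(B^{k-2R})$, where $J_w$ and $\Sf$ are the singular integral and singular series of \eqref{SJ}. For an individual $n$, Birch \cite{Bir} proved a formula of this type when $k\ge2R^2+3R$. Rydin Myerson \cite{RM} lowered the requirement to $k\ge9R$, and Kim and Yeon \cite{KY} have recently reached $k\ge4R+1$.

Fewer variables are needed if a sparse set of $n$ may be discarded. Heath-Brown and Pierce \cite{HBP} handled two forms in $k\ge5$ variables. Pierce, Schindler and Wood \cite{PSW} handled three forms in $k\ge10$ variables, assuming that
\[
F(c)=\det\operatorname{Hess}(c_1Q_1+\dots+c_RQ_R)
\]
defines a smooth plane curve. That assumption is stronger than nonsingularity. Their main theorem bounds the mean square of $E_B(n)$ by $O(B^{2k-6-1/28})$. It yields an error $O(B^{k-6-\varpi})$ outside an exceptional set of size $O(N^{3-1/56+\varpi})$, where $N=B^2$.

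We assume only nonsingularity and $k>2R$. This is the natural range, since for $k\le2R$ the average of $\Rc_B(n)$ over $|n|\ll N$ stays bounded.

\begin{thm}\label{thm1}
Let $2R<k\le4R$, $N=B^2$ and $0<\varpi<1/2$. Put
\[
s=\max\Big\{2,\ \frac{4R+4}{4R+4-k}\Big\}.
\]
Then $E_B(n)\ll B^{k-2R-\varpi}$ for all $n\in\Z^R\cap[-N,N]^R$ outside a set of cardinality
\[
O\big(N^{s(4R-k+2\varpi)/4+\eps}\big).
\]
\end{thm}

For three forms, the exponent of $N$ tends to the following values as $\varpi,\eps\to0$:
\[
\begin{array}{c|cccccc}
k&7&8&9&10&11&12\\ \hline
\text{exponent}&5/2&2&12/7&4/3&4/5&0
\end{array}
\]

Our main result concerns the mean square. Let $H$ be any non-zero integral form that vanishes at all critical values of $Q:\C^k\to\C^R$. Such forms exist by Lemma \ref{dim}, and the polynomial used in \cite{PSW} is one of them. Set
\[
\Vc(B)=\sum_{n\in\Z^R,\ H(n)\ne0}|E_B(n)|^2 .
\]
Only tuples with $|n|\ll B^2$ contribute to this sum.

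\begin{thm}\label{thm2}
Let $k>2R$ and $\kappa=\min\{k-2R,\ k/(R+1),\ 4\}$. For large $B$,
\[
B^k\ll\Vc(B)\ll B^{2k-2R-\kappa+\eps}.
\]
In particular $\Vc(B)=B^{k+o(1)}$ if $k=2R+1$ or $k=2R+2$. If $k=2R+1$, then $\Vc(B)\asymp B^k$.
\end{thm}

Thus for three forms the saving $1/28$ of \cite{PSW} becomes $5/2$ when $k=10$. The savings $1$ and $2$ for $k=7$ and $k=8$ cannot be improved for any system or weight. In the least number of variables we can also find the constant.

\begin{thm}\label{thm3}
Suppose that $k=2R+1$ and that $F$ is irreducible over $\C$. Then, as $B\to\infty$,
\[
\Vc(B)\sim B^k\int_{\R^k}w(x)\big(w(x)+w(-x)\big)\,dx .
\]
\end{thm}

This applies to every system of three forms in seven variables whose determinant curve is smooth. The right side is the contribution of the trivial solutions $y=\pm x$ of $Q(x)=Q(y)$.

One might expect $\Vc(B)\ll B^{k+\eps}$ for every $k>2R$. This is false.

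\begin{thm}\label{thm4}
Let $k\ge2R+5$ and $Q_i(x)=\sum_{j=1}^kj^{i-1}x_j^2$. This system is nonsingular, and
\[
\Vc(B)\gg B^{k+(k-2R-4)(R-1)/(R+1)}.
\]
\end{thm}

So the bound $\Vc(B)\ll B^{k+\eps}$ holds for all nonsingular systems when $k\le2R+2$, and fails for some when $k\ge2R+5$. We do not settle the two cases in between. Nor do we claim that Theorem \ref{thm1}, or the upper bound in Theorem \ref{thm2} for $k\ge2R+3$, is sharp.

\subsection{The method of proof}
As in \cite{BGHM,KY}, we bound the squared Weyl sum by $B^k\Nc(\al,B)$, where $\Nc(\al,B)$ counts the short vectors of a symplectic lattice. The closest earlier work is that of Kim and Yeon \cite{KY}. Using the method of Eskin, Margulis and Mozes \cite{EMM}, they show for $k>4R$ that $\int\Nc^\lambda\ll B^\eps$ when $\lambda<2R/k$. We would expect their method also to give some power saving in $\Vc(B)$ for every $k>2R$. But a sharp bound for $\Vc(B)$ needs $\lambda=1$, and on the whole torus $2R/k$ cannot be exceeded, because of the arc around $\al=0$. (A different way of passing a critical exponent, for ternary forms, is due to Kim \cite{Kim}.)

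We show that on the minor arcs one can take $\lambda=\min\{1,(2R+2)/k\}$. Consider the map $(\al,B)\mapsto(p\al,B/Z)$ for primes $p\asymp Z^2$. As in Davenport's shrinking lemma, it costs a factor of at most about $Z^k$ in $\Nc$, and the change of variables gains $Z^{2R}$. The new point is that the images for different primes are essentially disjoint, unless the short vectors come from a rational point near $\al$. This gains a further $Z^2$, and an induction on $B$ follows.

The lower bound and Theorem \ref{thm3} combine our estimates with the equidistribution theorems of Ratner and Shah. This use of theta functions follows the pattern of Marklof's work \cite{Mar}. The treatment of the singular series follows \cite{PSW}, with log canonical thresholds replacing the smoothness of $F$.

\section{Notation}

We write $e(x)=e^{2\pi ix}$ and $\T=\R^R/\Z^R$, and $|\cdot|$ is the Euclidean norm. Let $M_i$ be the Hessian matrix of $Q_i$, and put $M_c=\sum c_iM_i$. Thus $c\cdot Q(x)=\frac12x^tM_cx$ and $F(c)=\det M_c$.

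For a vector $u$, let $\Pi_u$ be the span of $M_1u,\dots,M_Ru$. We call $u$ \emph{degenerate} if $\dim\Pi_u<R$. For $c\in\Q^R$, let $q(c)$ be the least common denominator of its coordinates, and put
\[
h_B(\al,c)=q(c)\big(1+B^2|\al-c|\big),\qquad L_c=\{(u,M_cu):u\in\Q^k\}.
\]
Implied constants may depend on $Q,H,w,\eps$ and on parameters described as fixed. We always assume $k>2R$.

\section{Geometric considerations}

\begin{lemma}\label{dim}
The variety $\mathcal Z=\{(c,u)\in\C^R\times\C^k:c\ne0,\ M_cu=0\}$ has dimension at most $R$. Moreover:
\begin{enumerate}
\item For $d\ge1$, the $c\neq0$ with $\dim\ker M_c\ge d$ form a set of dimension at most $R-d$. In particular $F\ne0$.
\item For $\rho<R$, the $u$ with $\dim\Pi_u\le\rho$ form a variety of dimension at most $\rho$.
\item Let $X,Y\subset\C^k$ be non-zero proper subspaces with $M_iX\subset Y$ for all $i$. Then $\dim X\le\dim Y$. If equality holds, then $F$ is reducible and $X$ is not orthogonal to $Y$.
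\end{enumerate}
\end{lemma}

\begin{proof}
For $c\ne0$, nonsingularity says that $Q$ has no non-trivial zero on $\ker M_c$. Hence $(c,u)\mapsto(c,n)=(c,Q(u))$ has finite fibres on $\mathcal Z$. The form $\sum c_i\,dn_i$ pulls back to $u^tM_c\,du=0$. So the image is isotropic for $\sum dc_i\wedge dn_i$, and has dimension at most $R$. Projecting $\mathcal Z$ to each factor gives (1) and (2).

In (3), the inequality holds because some $M_c$ is invertible. In the case of equality, the determinant of $M_c:X\to Y$ is a proper factor of $F$. It vanishes at some $c\neq0$, as $R\ge2$, and then $M_cu=0$ for some non-zero $u\in X$. If $X\perp Y$, we would also have $Q(u)=0$, which is impossible.
\end{proof}

By (2), the critical values of $Q$ lie in a proper cone, so $H$ exists. By the Nullstellensatz we may multiply $H$ by a constant to arrange the following. If $p\nmid H(n)$, then the projective varieties $Q(x)=0$ and $Q(x)=nx_0^2$ are smooth complete intersections modulo $p$.

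Let $V\subset\Q^k\times\Q^k$ be a subspace that is isotropic for the form $u\cdot m'-u'\cdot m$. We associate to it the subspaces
\begin{equation}\label{XY}
X=\{u:(u,m)\in V\text{ for some }m\},\qquad Y=\{m:(0,m)\in V\},
\end{equation}
of dimensions $x$ and $y$. Then $X\perp Y$ and $\dim V=x+y$. Put
\[
\omega(u,m)=m\wedge M_1u\wedge\dots\wedge M_Ru.
\]

\begin{lemma}\label{lld}
Suppose that $\dim V\ge2R$, that $X$ contains a non-degenerate vector, and that $\omega$ vanishes on $V$. Then $V\subset L_c$ for some $c\in\Q^R$.
\end{lemma}

\begin{proof}
For every non-degenerate $u\in X$ we have $Y\subset\Pi_u$. If $y=R$, this gives $M_iX\subset Y$ for all $i$, while $x\ge R$; this contradicts Lemma \ref{dim}(3). So $y<R$ and $x>R$.

For generic $v=(u,m)\in V\otimes\C$ there is a unique $c(v)$ with $m=M_{c(v)}u$. The closure of the graph of $v\mapsto[1:c(v)]$ in $\PP(V)\times\PP^R$ is irreducible of dimension $x+y-1$, and satisfies $c_0m=M_cu$. If $c(v)$ were not constant, this closure would meet $c_0=0$ in dimension at least $x+y-2$. But Lemma \ref{dim} bounds the dimension of that intersection by $R+y-2$. So $c(v)$ is constant, and hence rational.
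\end{proof}

\begin{lemma}\label{lct}
Fix $0<t<1$. Then $|F|^{-t}$ is integrable on the real unit sphere, and
\[
\int_{\Z_p^R\setminus p\Z_p^R}|F(c)|_p^{-t}\,dc\ll1
\]
uniformly in the prime $p$.
\end{lemma}

\begin{proof}
The log canonical threshold of a holomorphic function $f$ at a point is the supremum of the $t$ for which $|f|^{-2t}$ is locally integrable. It is lower semicontinuous in holomorphic families \cite[Theorem 3.1]{DK}.

Let $\Sigma$ be a linear space of complex quadratic forms, and let $A_0\in\Sigma$. Suppose that the forms in $\Sigma$ have no common non-trivial zero on $\mathcal K=\ker A_0$. We claim that $\det|_\Sigma$ has threshold at least $1$ at $A_0$. We use induction on $d=\dim\mathcal K$, the case $d=0$ being trivial.

The space $\Sigma'$ of restrictions to $\mathcal K$ has dimension at least $d$. The inductive hypothesis applies at every non-zero point of $\Sigma'$. Since $\det|_{\Sigma'}$ is homogeneous of degree $d\le\dim\Sigma'$, polar coordinates show that its threshold at $0$ is also at least $1$. Finally, $z^{-d}\det(A_0+zA)$ is a polynomial in $(z,A)$, and at $z=0$ it is a non-zero multiple of $\det(A|_{\mathcal K})$. Semicontinuity proves the claim.

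Thus $F$ has threshold at least $1$ at every $c\ne0$. Take an embedded resolution of $F=0$ over $\Q$. In local coordinates, $F$ and the Jacobian become units times $\prod y_i^{N_i}$ and $\prod y_i^{\nu_i-1}$, and $\nu_i\ge N_i$ for all divisors not lying over the origin. This gives convergence at every place. For all but finitely many $p$, Denef's formula \cite[Theorem 3.1]{Den} evaluates the $p$-adic integral as
\[
p^{-R}\sum_Ic_I\prod_{i\in I}\frac{p-1}{p^{\nu_i-tN_i}-1}.
\]
Here $c_I\ll p^{R-|I|}$ counts the $\mathbb F_p$-points, not above the origin, that lie on exactly the divisors indexed by $I$. This expression is bounded.
\end{proof}

\section{The singular series and singular integral}

For $c\in\Q^R$ with $q(c)=q$, and for $\phi\in\R^R$, define
\begin{align*}
\mathcal G(c)&=q^{-k}\sum_{x\bmod q}e(c\cdot Q(x)),& g(c)&=\#\{u\bmod q:M_cu\in\Z^k\},\\
I(\phi)&=\int_{\R^k} w(x)e(\phi\cdot Q(x))\,dx,& \gamma(\phi)&=(1+|\phi|)^k\det(1+M_\phi^2)^{-1/2}.
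\end{align*}
Note that $g\ge1$ and $\gamma\gg1$. Squaring and differencing gives
\begin{equation}\label{gauss}
|\mathcal G(c)|^2\le q^{-k}g(c),\qquad |I(\phi)|^2\ll(1+|\phi|)^{-k}\gamma(\phi).
\end{equation}

\begin{lemma}\label{avg}
For $q,U\ge1$ we have
\[
\sum_{c\bmod1,\ q(c)=q}g(c)\ll q^{R+\eps},\qquad\int_{|\phi|\le U}\gamma(\phi)\,d\phi\ll U^{R+\eps}.
\]
Consequently
\begin{equation}\label{arcs}
\int_\T\ \sum_{c:\ h_B(\al,c)\le U}g(c)\,\gamma\big(B^2(\al-c)\big)\,d\al\ll B^{-2R}U^{R+1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
By the Smith normal form, for primitive $a\in\Z_p^R$ and $l\ge1$,
\[
g(a/p^l)\le\min\{p^{lk},|F(a)|_p^{-1}\}\le p^{lk\eps}|F(a)|_p^{\eps-1}.
\]
Now apply Lemma \ref{lct} and multiplicativity. Similarly $\gamma(\phi)\ll|\phi|^{k\eps}|F(\phi/|\phi|)|^{\eps-1}$ for $|\phi|\ge1$. The left side of \eqref{arcs} is therefore $\ll B^{-2R}\sum_{q\le U}q^{R+\eps}(U/q)^{R+\eps}$.
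\end{proof}

Put $T_q(n)=\sum_{c\bmod 1,\ q(c)=q}\mathcal G(c)e(-c\cdot n)$, and define
\begin{equation}\label{SJ}
\Sf(n)=\sum_{q\ge1}T_q(n),\qquad J_w(\mu)=\int_{\R^R}I(\phi)e(-\phi\cdot\mu)\,d\phi .
\end{equation}

\begin{lemma}\label{tails}
Fix $0\le\nu<k/2-R$. For all $U>0$ and all $n$ with $H(n)\ne0$,
\[
\int_{1+|\phi|>U}|I(\phi)|\,d\phi\ll U^{-\nu},\qquad\sum_{q\ge1}q^\nu|T_q(n)|\ll|n|^\eps.
\]
If $\nu<k/2-R-1$, the last sum is $O(1)$ for every $n$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{gauss} and Lemma \ref{avg}. So does $T_q(n)\ll q^{R-k/2+\eps}$, which proves the last assertion.

The function $T_q(n)$ is multiplicative in $q$, and by the same bound each Euler factor of $\sum q^\nu|T_q(n)|$ is $O(1)$. The sum $1+T_p(n)+\dots+T_{p^l}(n)$ equals $p^{l(R-k)}$ times the number of solutions of $Q(x)\equiv n\pmod{p^l}$. If $p\nmid H(n)$, Hensel's lemma therefore gives $T_{p^l}(n)=0$ for $l\ge2$. Deligne's estimate for smooth complete intersections \cite[Th\'eor\`eme 8.1]{Del} gives $T_p(n)\ll p^{(R-k)/2}$. Since $\nu+(R-k)/2<-1$, these primes contribute $O(1)$ to the product. The primes dividing $H(n)$ contribute $O(|n|^\eps)$.
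\end{proof}

In particular $J_w$ is the continuous density of the image of $w(x)\,dx$ under $Q$. Fix $C_0>R$ such that $|Q|<C_0$ on the support of $w$. Then both terms in \eqref{HL} vanish for $|n|>C_0B^2$.

\section{The circle method: major arcs}

Fix $0<\eta<1/(3k)$ and put $P=B^{1-\eta}$. Let $\Mf(B)$ be the set of $\al$ with $h_B(\al,c)\le P$ for some $c\in\Q^R$. For large $B$ this $c$ is unique, and we call it the centre. Let $\mf(B)$ be the complement of $\Mf(B)$. Both sets are periodic, and integrals over them are taken in $\T$. Define
\[
S_w(\al)=\sum_{x\in\Z^k}w(x/B)e(\al\cdot Q(x)),\qquad f(n)=\int_{\mf(B)}S_w(\al)e(-\al\cdot n)\,d\al .
\]

\begin{prop}\label{major}
Let $D(n)=E_B(n)-f(n)$, and let $n$ range over $|n|\le C_0B^2$.
\begin{enumerate}
\item If $H(n)\ne0$ or $k\ge2R+3$, then $D(n)\ll B^{k-2R-(1-\eta)/2+\eps}$.
\item We have $\sum_{H(n)\ne0}|D(n)|^2\ll B^{k-\eta/2}$.
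\end{enumerate}
\end{prop}

\begin{proof}
Let $\al\in\Mf(B)$ have centre $c$, and apply Poisson summation modulo $q(c)$. A non-zero frequency $l$ satisfies $B|l|/q(c)\ge B^\eta(1+B^2|\al-c|)|l|$, so integration by parts gives
\[
S_w(\al)=B^k\mathcal G(c)I\big(B^2(\al-c)\big)+O(B^{-2k}).
\]
Therefore
\[
D(n)=-B^{k-2R}\sum_qT_q(n)\int_{q(1+|\phi|)>P}I(\phi)e(-\phi\cdot n/B^2)\,d\phi+O(B^{-2k}).
\]
By Lemma \ref{tails}, the part with $q(1+|\phi|)>U$ is $O(B^{k-2R+\eps}U^{-\nu})$. Taking $U=P$ and $\nu$ just below $1/2$ proves (1).

For (2), first take $U\asymp B^{1+\eta}$ and $\nu$ just below $k/2-R$. This part is $O(B^{k/2-R-\eta/3})$ for each $n$, which is acceptable. Split the rest into ranges $U<q(1+|\phi|)\le2U$ with $P\le U\le B^{1+\eta}$. Such a range contributes the Fourier coefficients of
\[
B^k\sum_{c:\ U<h_B(\al,c)\le2U}\mathcal G(c)I\big(B^2(\al-c)\big).
\]
The points $c$ here with $q(c)\asymp q_0$ are $\gg q_0^{-2}$ apart, and lie within $O(U/(q_0B^2))$ of $\al$. So the sum has $O(B^{2R\eta}\log B)$ terms. By Cauchy's inequality, \eqref{gauss} and \eqref{arcs}, the square of its $L^2$ norm is
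\[
\ll B^{2R\eta+2k-2R+\eps}U^{R+1-k}\ll B^{k+1-R+(k+R-1)\eta+\eps}\ll B^{k-1/2+\eps}.
\]
Parseval's identity completes the proof.
\end{proof}

\section{The circle method: minor arcs}

\subsection{The lattice}
For $v=(u,m)\in\R^k\times\R^k$ and $B\ge1$, put
\[
\|v\|_{\al,B}^2=B^{-2}|u|^2+B^2|m-M_\al u|^2,\qquad\Nc(\al,B)=\#\{v\in\Z^{2k}:\|v\|_{\al,B}\le1\}.
\]
The function $\Nc$ is periodic in $\al$. Let $\mu_1\le\dots\le\mu_{2k}$ be the successive minima of $\Z^{2k}$ for this norm. For a rational subspace $V$, let $\covol(V)$ be the covolume of $V\cap\Z^{2k}$ for this norm. We use two standard facts: the number of lattice vectors of norm at most $r$ is $\asymp\prod_i\max\{1,r/\mu_i\}$, and $\covol(V)^{-1}\ll\Nc(\al,B)$.

Since $|u\cdot m'-u'\cdot m|\le\|v\|\,\|v'\|$, the integer vectors of norm less than $1$ span an isotropic subspace. Hence $\mu_{k+1}\ge1$. As $\mu_1\ge1/B$, it follows that $\Nc\ll B^k$.

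Define the Schwartz function
\[
\Wc(x,y)=\int_{\R^k}w(z+x/2)w(z-x/2)e(-z\cdot y)\,dz.
\]
Expanding the square, and applying Poisson summation for each fixed difference $u$, we get
\begin{equation}\label{theta}
|S_w(\al)|^2=B^k\sum_{u,m\in\Z^k}(-1)^{u\cdot m}\Wc\big(u/B,\,B(m-M_\al u)\big)\ll B^k\Nc(\al,B).
\end{equation}

Suppose that $B$ is large and $\al\in\Mf(B)$ has centre $c$. Then
\begin{equation}\label{exact}
v\in\Z^{2k},\ \|v\|_{\al,B}\le1\quad\Longrightarrow\quad v\in L_c,
\end{equation}
because the integer vector $q(c)(m-M_cu)$ has size $O(h_B(\al,c)/B)=O(B^{-\eta})$.

We set
\[
\lambda=\min\Big\{1,\frac{2R+2}k\Big\},\qquad\Ic(B)=\int_{\mf(B)}\Nc(\al,B)^\lambda\,d\al .
\]
The aim of this section is to prove the following two estimates.

\begin{prop}\label{moment}
We have $\Ic(B)\ll B^\eps$.
\end{prop}

\begin{prop}\label{unif}
If $k=2R+1$, then $\Ic(B)\ll1$. If in addition $F$ is irreducible over $\C$, then
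\[
\lim_{L\to\infty}\limsup_{B\to\infty}\int_{\al\in\mf(B),\ \Nc(\al,B)>L}\Nc(\al,B)\,d\al=0 .
\]
\end{prop}

\subsection{The contribution of a single vector}
Let $u\in\Z^k\setminus\{0\}$ and $\rho=\dim\Pi_u$, and let $\Delta_u$ be the Euclidean covolume of $\Pi_u\cap\Z^k$. Write
\[
\int_\T\#\{m\in\Z^k:|m-M_\al u|\le r\}\,d\al=\xi'_u(r)+\xi''_u(r),
\]
where $\xi'_u$ counts $m\in\Pi_u$ and $\xi''_u$ counts $m\notin\Pi_u$.

\begin{lemma}\label{single}
We have $\xi'_u(r)\ll r^\rho/\Delta_u$, and $\xi''_u(r/T)\ll T^{-\rho-1}\xi''_u(r)$ for $T\ge2$.
\end{lemma}

\begin{proof}
The point $M_\al u$ is uniformly distributed on the torus $\Pi_u/(\Pi_u\cap\Z^k)$. So the integral is a constant times
\[
\Delta_u^{-1}\sum_{l}(r^2-|l|^2)_+^{\rho/2},
\]
where $l$ runs over the projection of $\Z^k$ to $\Pi_u^\perp$. The term $l=0$ gives $\xi'_u$. For any lattice, the formula in terms of successive minima shows that
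\[
\#\{0<|l|\le r/T\}\ll T^{-1}\#\{0<|l|\le r/2\}.
\]
The second bound follows.
\end{proof}

Let $\Nc_{\rm deg}(\al,B)$ count the vectors in $\Nc(\al,B)$ for which $u$ is non-zero and degenerate.

\begin{lemma}\label{deg}
We have $\int_\T\Nc_{\rm deg}\,d\al\ll1$. If $F$ is irreducible over $\C$, the integral tends to $0$ as $B\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{dim}(2), for each $\rho<R$ there are $O(B^\rho)$ vectors $|u|\le B$ with $\dim\Pi_u=\rho$. Since $\xi''_u(1)\ll1$, each contributes $O(B^{-\rho}(\Delta_u^{-1}+B^{-1}))$. This proves the first claim.

The vectors with $\Delta_u\le L$ lie in $O_L(1)$ subspaces $\{u:\Pi_u\subset\Pi\}$ with $\dim\Pi=\rho$. If $F$ is irreducible, these subspaces have dimension less than $\rho$, by Lemma \ref{dim}(3). So the integral is $O(1/L)+O_L(1/B)$ for every $L$.
\end{proof}

\subsection{A gap in the successive minima}
Let $K\ge2$ be fixed and let $Z_0$ be large. Put $Z_i=Z_0^{(5K)^i}$ for $0\le i\le k$. The $k+1$ intervals $(Z_i^{-4},Z_i^{-1/K}]$ are disjoint and lie below $1$, so one of them contains no successive minimum. Let $Z=Z(\al)$ be the first such $Z_i$. Let $V=V(\al)$ be the span of the integer vectors of norm at most $Z^{-4}$, and put $j=\dim V$. This subspace is isotropic.

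Let $\Nc^*$ be the number of integer vectors of norm at most $1/Z$. They all lie in $V$, and
\begin{equation}\label{gap}
\Nc\ll Z^{k/K}\covol(V)^{-1},\qquad\Nc\ll Z^{j+k/K}\Nc^*,\qquad\Nc\ll Z^k\Nc^* .
\end{equation}
In a reduced basis, these vectors lie in a box with $\asymp\Nc^*$ points, whose sides are all $\gg Z^3$. Hence a polynomial of bounded degree that is not identically zero on $V$ is non-zero at $\gg\Nc^*$ of them.

Define $X,Y,x,y$ by \eqref{XY}, and put $d=x-y$. Then $V$ determines a linear map $A:X\to\Q^k/Y$, by $Au=m+Y$ for $(u,m)\in V$. Let $\Mc(c):X\to\Q^k/Y$ be the map induced by $M_c$, and let $\rho$ be the rank of $c\mapsto\Mc(c)$. If $\Mc(c)=0$, then $\dim\ker M_c\ge d$. So Lemma \ref{dim}(1) gives
\begin{equation}\label{rho}
\rho\ge\min\{d,R\}.
\end{equation}
We call $V$ \emph{special} if $A=\Mc(c)$ for some $c\in\Q^R$.

\begin{lemma}\label{special}
Let $\mathfrak s$ be the set of $\al\in\mf(B)$ for which $V(\al)$ is special and $\lambda d\ge R+3/2$. Then
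\[
\int_{\mathfrak s}\covol(V(\al))^{-\lambda}\,d\al\ll B^{-1/3},
\]
uniformly in $Z_0$.
\end{lemma}

\begin{proof}
Let $A=\Mc(c)$, and put $q=q(c)$, $\phi=B^2(\al-c)$ and $t=1+|\phi|$. Let $\Lambda$ be the projection of $V\cap\Z^{2k}$ to $X$, and let $\pi$ be the orthogonal projection onto $Y^\perp$. The sublattice $(0,Y\cap\Z^k)$ has covolume at least $B^y$. The quotient by this sublattice is isometric to the image of $\Lambda$ under
\[
u\mapsto B^{-1}(u,\pi M_\phi u).
\]

On $\R^k$, the map $u\mapsto(u,\pi M_\phi u)$ has singular values $O(t)$. Its Gram matrix is at least the identity, and differs from $1+M_\phi^2$ by a matrix of rank at most $y$ and norm $O(t^2)$. So the product of the singular values is $\gg t^{k-y}/\gamma(\phi)$. The map therefore multiplies $x$-dimensional volumes by $\gg t^{x-y}/\gamma(\phi)$.

For $u\in\Lambda$, the vector $M_cu$ lies in $q^{-1}\Z^k\cap(\Z^k+Y)$, which has $q^y$ classes modulo $\Z^k$. Hence $\Lambda$ occupies at most $q^yg(c)$ classes modulo $q$, and its covolume is at least $q^{x-y}/g(c)$. Altogether
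\[
\covol(V)^{-1}\ll\big(B/h_B(\al,c)\big)^d\,g(c)\gamma(\phi).
\]

Now $h_B(\al,c)>P$, $\lambda\le1$ and $R+3/2\le\lambda d\le2R+2$. Summing \eqref{arcs} over dyadic $U\ge P$ bounds the integral by
\[
\sum_d\sum_UB^{\lambda d-2R}U^{R+1-\lambda d+\eps}\ll B^{1-R+(R+1)\eta+\eps}\ll B^{-1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{moment}}
Fix a large $K$ and then a small $\tau>0$. Let $B_0$ be large and put $Z_0=B_0^\tau$. We will show that
\begin{equation}\label{rec}
\Ic(B)\ll Z_k^k+(\log B_0)\sum_{i=0}^kZ_i^{k/K}\Ic(B/Z_i)\qquad(Z_k^2\le B\le B_0).
\end{equation}
For $1\le B<Z_k^2$ we have $\Ic(B)\ll Z_k^{2k}$ trivially. Since $(\log B_0)\sum_iZ_i^{-k/K}\to0$ as $B_0\to\infty$, induction then gives $\Ic(B)\ll Z_k^{2k}B^{2k/K}$ for $B\le B_0$. The proposition follows on taking $B=B_0$.

Three kinds of $\al$ contribute $O(Z_k^k)$ to $\Ic(B)$:
\begin{itemize}
\item those with $V=0$, by \eqref{gap};
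\item those with $V\ne0$, $Y=0$ and $\rho<R$. Here every $u\in X$ is degenerate, so $\Nc\ll Z^k\Nc_{\rm deg}$ and Lemma \ref{deg} applies;
\item those in $\mathfrak s$, by \eqref{gap} and Lemma \ref{special}.
\end{itemize}
Divide the remaining $\al\in\mf(B)\cap[0,1)^R$ into $O(1)$ sets, according to $Z,x,y,\rho$ and whether $V$ is special. Let $\Omega$ be one of these sets. Put $B'=B/Z$, and let $p$ run over the primes in $(Z^2/2,Z^2]$.

\medskip\noindent\emph{Step 1: dilation.}
The map $\Psi(u,m)=(u,pm)$ satisfies $p\Z^{2k}\subset\Psi\Z^{2k}\subset\Z^{2k}$, and
\[
\tfrac12Z\|v\|_{\al,B}\le\|\Psi v\|_{p\al,B'}\le Z\|v\|_{\al,B}.
\]
So $\Psi V$ is spanned by integer vectors with $\|\cdot\|_{p\al,B'}\le Z^{-3}$, while integer vectors outside $\Psi V$ have norm at least $\frac12Z^{-1-1/K}$. Thus
\begin{equation}\label{recover}
\Psi V=\operatorname{span}\{v\in\Z^{2k}:\|v\|_{p\al,B'}\le Z^{-3}\}.
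\end{equation}
The lattice $\Psi V\cap\Z^{2k}$ contains $(0,Y\cap\Z^k)$, so $\Psi(V\cap\Z^{2k})$ has index at least $p^y$ in it. Its covolume for the new norm is therefore $\ll Z^{j-2y}\covol(V)=Z^d\covol(V)$. By \eqref{gap},
\begin{equation}\label{cost}
\Nc(\al,B)\ll Z^{d+k/K}\Nc(p\al,B').
\end{equation}

\medskip\noindent\emph{Step 2: good primes.}
Write maps $X\to\Q^k/Y$ in coordinates, using reduced bases of $X\cap\Z^k$ and $Y^\perp\cap\Z^k$ that depend only on $X$ and $Y$. Since $V$ is spanned by integer vectors of size $O(B)$, the matrix of $\Mc$ is integral of size $B^{O(1)}$, and $A$ is a rational vector of height $B^{O(1)}$.

Call $p$ \emph{good} for $\al$ if $A$ is $p$-integral and $\Mc$ has rank $\rho$ modulo $p$. As $p>B_0^\tau$, a non-zero integer of size $B^{O(1)}$ is divisible by only $O(1)$ of our primes. So all but $O(1)$ of them are good.

If $p$ is good for $\al\in\Omega$, then $p\al\in\mf(B')$. For suppose that $p\al\in\Mf(B')$, with centre $pc$. By \eqref{exact} and \eqref{recover} we have $V\subset L_c$. Then $Y=0$, and so $\rho=R$ by the definition of $\Omega$. Since $p$ is good and $A=\Mc(c)$, the vector $c$ is $p$-integral, whence $q(c)=q(pc)$. It follows that $h_B(\al,c)\le2h_{B'}(p\al,pc)\le P$, a contradiction.

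\medskip\noindent\emph{Step 3: counting preimages.}
Fix $\beta\in[0,1)^R$. We count the pairs $(p,b)$, with $b\in\{0,\dots,p-1\}^R$, for which $\al=(\beta+b)/p$ lies in $\Omega$ and $p$ is good for $\al$.

The integral shear $(u,m)\mapsto(u,m-M_bu)$ is an isometry from $\|\cdot\|_{p\al,B'}$ to $\|\cdot\|_{\beta,B'}$. By \eqref{recover}, the integer vectors with $\|v\|_{\beta,B'}\le Z^{-3}$ span a subspace having the same $X$ and $Y$ as $V$, and having associated map
\[
A'=pA-\Mc(b).
\]
Thus $X$, $Y$, $\Mc$ and $A'$ depend only on $\beta$, and
\[
A'\equiv-\Mc(b)\pmod p .
\]
For each $p$ this leaves at most $p^{R-\rho}$ choices of $b$.

If $V$ is not special, then $A'$ is not in the image of $\Mc$. So the augmented matrix $(\Mc\,|\,A')$ has a non-zero minor of order $\rho+1$, of height $B^{O(1)}$. The congruence shows that $p$ divides its numerator. In this case only $O(1)$ primes $p$ can occur.

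\medskip\noindent\emph{Step 4: conclusion.}
Raise \eqref{cost} to the power $\lambda$, sum over the $\gg Z^2/\log Z$ good primes, and integrate over $\Omega$. The substitution $\al=(\beta+b)/p$ has Jacobian $p^{-R}$. By Steps 2 and 3,
\[
\int_\Omega\Nc^\lambda\,d\al\ll Z^{k/K}\Ic(B')\times
\begin{cases}Z^{\lambda d-2\rho}&\text{if $V$ is special},\\ Z^{\lambda d-2\rho-2}\log Z&\text{otherwise}.\end{cases}
\]
The exponents after the brace are never positive. Indeed, if $\rho<R$, then $d\le\rho$ by \eqref{rho}. If $\rho=R$, then $\lambda d<R+3/2\le2R$ in the special case, and $\lambda d\le\lambda k\le2R+2$ in the other. This proves \eqref{rec}.\qed

\subsection{Proof of Proposition \ref{unif}}
Now $k=2R+1$ and $\lambda=1$. We take $K=4k$ and let $Z_0$ be a large constant. Implied constants in this subsection do not depend on $Z_0$.

Let $B\ge Z_k^2$, let $Z$ be one of the $Z_i$, and put $B'=B/Z$. Consider the integer vectors with $\|v\|_{\al,B}\le1/Z$ and $u$ non-degenerate. Let $\Nc'$ count those with $m\in\Pi_u$, and let $\Nc''$ count the others. We claim that
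\begin{equation}\label{two}
\int_{\mf(B)}\Nc'\,d\al\le Z^{-2R}\Ic(B'),\qquad\int_\T\Nc''\,d\al\ll Z^{-2R-2}\Ic(B').
\end{equation}
For fixed $u$, the conditions $\|v\|_{\al,B}\le1/Z$ and $\|v\|_{\al,B'}\le1$ confine $m-M_\al u$ to balls whose radii are in the ratio $1:Z^2$. The second bound thus follows from Lemma \ref{single}, because by \eqref{exact} vectors with $m\notin\Pi_u$ are not counted on $\Mf(B')$.

For the first bound, write $m=M_cu$. Unfold the integral into a sum, over $u$ and over $c$ modulo $1$, of integrals over $\R^R$. In each of them substitute $\beta=c+Z^2(\al-c)$. The condition on $v$ becomes $\|v\|_{\beta,B'}\le1$. If $\beta\in\Mf(B')$, then its centre is $c$, by \eqref{exact} and the non-degeneracy of $u$. In that case $h_B(\al,c)=h_{B'}(\beta,c)\le P$. So minor arcs map into minor arcs, and \eqref{two} follows.

For $\al\in\mf(B)$ with $V\ne0$, we apply \eqref{gap} and the remark following it. There are four cases.
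\begin{enumerate}
\item Every $u\in X$ is degenerate. Then $\Nc\ll Z^k\Nc_{\rm deg}$.
\item $\omega$ is not identically zero on $V$. Then $\Nc\ll Z^{2R+1}\Nc''$.
\item Neither (1) nor (2) holds, and $j<2R$. Then $\Nc\ll Z^{2R-3/4}\Nc'$.
\item Neither (1) nor (2) holds, and $j\ge2R$. Then $\al\in\mathfrak s$, by Lemma \ref{lld}.
\end{enumerate}
With \eqref{two} and Lemma \ref{special}, this gives
\begin{equation}\label{rec2}
\int_{\al\in\mf(B),\ V\ne0}\Nc\,d\al\ll\sum_{i=0}^kZ_i^{-3/4}\Ic(B/Z_i)+Z_k^k\Big(\int_\T\Nc_{\rm deg}\,d\al+B^{-1/3}\Big).
\end{equation}
Where $V=0$ we have $\Nc\ll Z_k^k$. Choosing $Z_0$ large and using Lemma \ref{deg}, we get $\Ic(B)\ll1$ by induction.

If $F$ is irreducible, \eqref{rec2} and Lemma \ref{deg} now show that the upper limit of the left side of \eqref{rec2}, as $B\to\infty$, is $O(Z_0^{-3/4})$. Once $L$ is large in terms of $Z_0$, the inequality $\Nc>L$ forces $V\ne0$. Since $Z_0$ is arbitrary, the second assertion follows.\qed

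\section{Proof of the upper bounds}

Suppose that $k\le4R+4$, so that $1\le2\lambda\le2$. The exponent conjugate to $2\lambda$ is the number $s$ of Theorem \ref{thm1}, read as $\infty$ if $k=4R+4$. The Hausdorff--Young inequality, \eqref{theta} and Proposition \ref{moment} give
\begin{equation}\label{HY}
\|f\|_{\ell^s(\Z^R)}\ll B^{k/2}\Ic(B)^{1/(2\lambda)}\ll B^{k/2+\eps}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{HY}, the inequality $|f(n)|>B^{k-2R-\varpi}$ holds for only $O(B^{s(2R-k/2+\varpi)+\eps})$ tuples. For the other tuples we apply Proposition \ref{major}(1), with $\eta$ small. If $k\le2R+2$, we also discard the $O(N^{R-1})$ zeros of $H$, which is within the stated bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm2}]
By Proposition \ref{major}(2), it suffices to bound $\sum_{|n|\le C_0B^2}|f(n)|^2$.

If $k\le2R+2$, this is $\ll B^k\Ic(B)$ by \eqref{HY}. We then use Proposition \ref{moment}, or Proposition \ref{unif} when $k=2R+1$.

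If $2R+2<k\le4R+4$, then H\"older's inequality and \eqref{HY} give the bound
\[
B^{2R(1-2/s)+k+\eps}=B^{2k-2R-k/(R+1)+\eps}.
\]

If $k>4R+4$, then $\lambda<1/2$. Since $\Nc\ll B^k$, we have
\[
f(n)\ll B^{k/2}B^{k(1/2-\lambda)}\Ic(B)\ll B^{k-2R-2+\eps},
\]
and the sum is $O(B^{2k-2R-4+\eps})$.
\end{proof}

\section{Proofs of the remaining main theorems}

\subsection{Passing from the minor arcs to $\Vc(B)$}
Let $\mf'$ denote the minor arcs formed with $\eta/3$ in place of $\eta$. By \eqref{arcs}, both $\mf(B)$ and $\mf'$ have measure $1-o(1)$.

Let $\psi:\R^R\to[0,1]$ be a fixed smooth function, compactly supported in $\{|\mu|<C_0,\ H(\mu)\ne0\}$, and put $w_1(x)=w(x)\psi(Q(x))$. Since $H\circ Q$ is a non-zero polynomial, $w_1$ can be made arbitrarily close to $w$ in $L^2$.

\begin{lemma}\label{lower}
We have
\[
\Vc(B)^{1/2}\ge\Big(\int_{\mf'}|S_{w_1}(\al)|^2\,d\al\Big)^{1/2}-o(B^{k/2}).
\]
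\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\sum_n\psi(n/B^2)f(n)e(\al\cdot n)=\int_{\R^R}\widehat\psi(\phi)\,(S_w1_{\mf(B)})(\al+\phi/B^2)\,d\phi .
\]
Without the factor $1_{\mf(B)}$, the integral would equal $S_{w_1}(\al)$. If $\al\in\mf'$ and $|\phi|\le B^{\eta/2}$, then $\al+\phi/B^2\in\mf(B)$. So the two sides equal $S_{w_1}(\al)+O(1)$ on $\mf'$, by the decay of $\widehat\psi$. Now apply Parseval's identity and Proposition \ref{major}(2).
\end{proof}

\subsection{Equidistribution}
Let $G=\mathrm{Sp}_{2k}(\R)$, and let $\Gamma$ be the principal congruence subgroup of level $2$. Define elements of $G$ by
\[
t_B(u,m)=(u/B,Bm),\qquad\mathsf n(\al)(u,m)=(u,m-M_\al u).
\]
The function
\[
\Theta_w(z\Gamma)=\sum_{v=(u,m)\in\Z^{2k}}(-1)^{u\cdot m}\Wc(zv)\qquad(z\in G)
\]
is continuous on $G/\Gamma$. By \eqref{theta}, $|S_w(\al)|^2=B^k\Theta_w(t_B\mathsf n(\al)\Gamma)$. Let $\sigma_B$ be the image of the uniform probability measure on $\R^R/2\Z^R$ under $\al\mapsto t_B\mathsf n(\al)\Gamma$.

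\begin{lemma}\label{equi}
As $B\to\infty$, the measures $\sigma_B$ converge weakly to a probability measure $\sigma$. Its support contains $t_{B_1}\Gamma$ for every $B_1\ge1$. If $F$ is irreducible over $\C$, then $\sigma$ is $G$-invariant.
\end{lemma}

\begin{proof}
For $c\in\Z^R$ with $F(c)\ne0$, the matrices
\[
\begin{pmatrix}a_1&a_2M_c^{-1}\\a_3M_c&a_4\end{pmatrix},\qquad a_1a_4-a_2a_3=1,
\]
form a subgroup $G_c\cong\mathrm{SL}_2(\R)$ of $G$. It contains every $t_B$, and $\mathsf n(\R c)$ is its expanding horospherical subgroup for $t_2$.

Let $z\in G/\Gamma$. By Ratner's theorem \cite{Rat}, the closure of $G_cz$ is a homogeneous space with an invariant probability measure $\sigma^z$. By Shah's theorem \cite[Theorem 1.4]{Sha}, the image of the uniform measure on $[0,1]$ under $r\mapsto t_2^{\,l}\,\mathsf n(rc)z$ converges weakly to $\sigma^z$ as $l\to\infty$.

Average this over $z=\mathsf n(\al)\Gamma$. We find that $\sigma_{2^l}$ converges to the average $\sigma$ of the measures $\sigma^{\mathsf n(\al)\Gamma}$. This is a $G_c$-invariant probability measure. Writing $\sigma_B=t_r\sigma_{2^l}$ with $1\le r\le2$ shows that $\sigma_B\to\sigma$. Every neighbourhood of $t_{B_1}\Gamma$ has positive $\sigma^{\mathsf n(\al)\Gamma}$-measure for all small $\al$, which proves the claim about the support.

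The limit $\sigma$ does not depend on $c$, so it is invariant under every $G_c$. Suppose that $F$ is irreducible, and let $\mathfrak h$ be the complex Lie algebra generated by these groups. After a complex change of basis, we may assume that $M_{c_0}=1$ for one admissible $c_0$. Let $\mathcal J$ be the space of symmetric matrices $A$ with $\left(\begin{smallmatrix}0&0\\A&0\end{smallmatrix}\right)\in\mathfrak h$. It contains every $M_c$. Taking double brackets with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ shows that it is closed under $(A,A')\mapsto AA'+A'A$.

Since $F$ is squarefree, a generic line through $c_0$ meets $F=0$ in $k$ distinct points. So some $M_c$ has distinct eigenvalues, and we diagonalize it by a complex orthogonal matrix. Then $\mathcal J$ contains all the diagonal matrix units $E_{ii}$. Hence it contains $E_{il}+E_{li}$ whenever some $M_c$ has a non-zero $(i,l)$ entry. These pairs $(i,l)$ form a connected graph, as $F$ is irreducible. Multiplying along paths shows that $\mathcal J$ contains every symmetric matrix. Conjugating by the Weyl element of $G_{c_0}$ gives the opposite nilpotent subalgebra, and so $\mathfrak h=\mathfrak{sp}_{2k}(\C)$.
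\end{proof}

The function $\Theta_w$ is non-negative on the support of each $\sigma_B$, and hence on that of $\sigma$. Put $C(w)=\int\Theta_w\,d\sigma$, which may be infinite. Testing the convergence against $\min\{|\Theta_{w_1}|,L\}$, letting $L\to\infty$, and using Lemma \ref{lower}, we obtain
\begin{equation}\label{liminf}
\liminf_{B\to\infty}B^{-k}\Vc(B)\ge C(w_1).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
Choose $\psi$ so that $w_1\ne0$. For large $B_1$ we have
\[
\Theta_{w_1}(t_{B_1}\Gamma)=B_1^{-k}\Big(\sum_xw_1(x/B_1)\Big)^2>0.
\]
So $C(w_1)>0$ by Lemma \ref{equi}, and \eqref{liminf} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Propositions \ref{major}(2) and \ref{unif}, together with \eqref{theta} and Lemma \ref{equi},
\[
\limsup_{B\to\infty}B^{-k}\Vc(B)\le\limsup_{B\to\infty}B^{-k}\int_{\mf(B)}|S_w|^2\,d\al\le C(w).
\]

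We compute $C(w)$ by Siegel's argument. The number of vectors of $z\Z^{2k}$ in the unit ball is comparable to a continuous function of $z$, so Proposition \ref{unif} and truncation show that it is $\sigma$-integrable. Hence, for each class $v_0$ modulo $2$, the functional
\[
\varphi\mapsto\int\sum_{0\ne v\equiv v_0}\varphi(zv)\,d\sigma(z\Gamma)
\]
is a $G$-invariant Radon measure on $\R^{2k}\setminus\{0\}$. It is therefore a multiple of Lebesgue measure. Dilating $\varphi$ and using dominated convergence shows that the multiple is $2^{-2k}$. The signs $(-1)^{u\cdot m}$ of the classes modulo $2$ add up to $2^k$, so
\[
C(w)=\Wc(0,0)+2^{-k}\int_{\R^{2k}}\Wc=\int w(x)^2\,dx+\int w(x)w(-x)\,dx .
\]
The same formula holds for $w_1$. Letting $w_1\to w$ in $L^2$ in \eqref{liminf} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
By Vandermonde's determinant, a non-zero solution of $Q(x)=0$ has more than $R$ non-zero coordinates, and the Jacobian has rank $R$ there. So the system is nonsingular.

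Identify $\al$ with the polynomial $\al(t)=\sum\al_it^{i-1}$, so that $\al\cdot Q(x)=\sum_j\al(j)x_j^2$. Fix $w_1\ne0$ as above. Let $L$ be a large constant, and put $U=LB^{2/(R+1)}$.

There are $\gg U^2$ coprime pairs $a,b\in[U,2U]$ with $a$ odd and $b$ even. For each of them, choose $\pi\in\Z[t]$ of degree at most $R$ with $b^R\pi(-a/b)=1$. Then
\[
\pi(t)-b^{-R}=(a+bt)\beta(t),\qquad\deg\beta<R .
\]
The integers $q_j=a+bj$ are odd. They are coprime to $\pi(j)$, because $b^R\pi(j)\equiv1\pmod{q_j}$. On the ball $|\al-\beta|\le L^{-1}B^{-2}$ we have
\begin{equation}\label{near}
\al(j)=\pi(j)/q_j+O(L^{-1}B^{-2})\qquad(1\le j\le k).
\end{equation}

Apply Poisson summation modulo $q_j$ in the variable $x_j$. Since $q_j\ll LB^{2/3}$, the non-zero frequencies are negligible. Each Gauss sum has modulus $q_j^{1/2}$, so on this ball
\[
|S_{w_1}(\al)|=B^k(q_1\cdots q_k)^{-1/2}\Big(\int w_1+O(1/L)\Big)+O(1)\gg B^kU^{-k/2}.
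\]
As $U^2=o(B^2)$, the relation \eqref{near} determines $q_1$ and $q_2$ from $\al$ modulo $1$. So the balls for different pairs $(a,b)$ are disjoint in $\T$.

The balls also lie in $\mf'$. For suppose that $h_B(\al,c)\le B$. Then
\[
|c(j)-\pi(j)/q_j|\ll1/(q(c)B),
\]
which forces $c(j)=\pi(j)/q_j$ for every $j\le k$. As $k>R$, this gives $\pi(t)=(a+bt)c(t)$ identically, contradicting $\pi(-a/b)\ne0$. Therefore
\[
\int_{\mf'}|S_{w_1}|^2\,d\al\gg U^2B^{-2R}\cdot B^{2k}U^{-k}\gg B^{k+(k-2R-4)(R-1)/(R+1)},
\]
and Lemma \ref{lower} completes the proof.\qed

\end{document}
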